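# Nonadiabaticity beyond the quantum harmonic oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim and Lee described the nonadiabaticity of a frequency-modulated oscillator by one squeezing factor. They obtained a first law whose temperature never falls below the adiabatic value, and asked whether the construction is universal. We answer this question for a broad class of smooth confining potentials in any dimension. The construction extends to arbitrarily coupled harmonic oscillators, with an explicit lower bound on the rise in temperature. It extends to no other potential in the class. If the potential is not quadratic, no finite set of temperature-independent factors describes the work. Moreover, at every initial temperature, some cyclic modulation of arbitrarily small amplitude brings the temperature below the adiabatic value. For two standard families, including the quartic oscillators, the temperature can be given any real value, except possibly at isolated initial temperatures.

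## I. Introduction

A thermally isolated system driven in finite time usually absorbs more energy than one driven slowly. Thermodynamics seeks to describe this excess by a few variables. Husimi [1] found that for a harmonic oscillator one number $Q^*\ge1$ suffices at all initial temperatures. Deffner and Lutz [2] expressed the work statistics through this number. Kim and Lee [3] used the Ermakov-Lewis-Riesenfeld (ELR) invariant [4] to define a squeezing factor $\mathscr S\ge0$, whose time derivative they called the nonadiabaticity. They derived a first law containing $\mathscr S$ and showed that its temperature is at least the adiabatic one. They also proposed applying the method to other Hamiltonians. Their effective frequency reappears in recent work on Otto cycles [5].

Several extensions are known. The work in a cycle is nonnegative for every Hamiltonian [6], and so is the excess work in the absence of level crossings [7–9]. These results do not say how the work depends on temperature. Jaramillo, Beau and del Campo [10] obtained a Husimi factor for scale-invariant gases. Watanabe and Izumida [11] obtained one for classical networks whose springs share a common time dependence, and left mode-coupling protocols as an open problem. For quadratic Hamiltonians, the work characteristic function [12] and the least energy reachable by Gaussian unitaries [13] are known. Hovhannisyan, Stepanyan and Allahverdyan [14] found a law of increase for the boson number under linear evolution, and nonlinear interactions that break it. To our knowledge, no earlier work gives a necessary and sufficient condition for the thermodynamics of Ref. [3].

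In this paper, we study the Hamiltonian

$$H(t)=H+Q_{u(t)},\qquad H=\frac{p^2}{2}+V(x),\qquad Q_u=\frac12\,x\cdot ux,\qquad x\in\mathbb R^N, \tag{1}$$

where $u$ is a real symmetric matrix and $\hbar=k_B=m=1$. For $N=1$, the drive is precisely a frequency modulation. We assume that $V$ is smooth and that, after adding a constant,

$$c(1+|x|^2)\le V\le C(1+|x|)^d,\qquad |\partial^\alpha V|\le C_\alpha V\quad\text{for all }\alpha , \tag{2}$$

with $c>0$. This covers quartic oscillators, double wells, pinned quartic chains, and trapped distinguishable particles whose interactions are bounded with all their derivatives.

Fix any amplitude $0<\delta\le c$. A *cycle* is a piecewise constant $u(t)$, with finitely many steps and $\|u\|\le\delta$, that starts and ends at zero. Let $U$ be its evolution operator. Let $W_U(T_0)$ be the work done on a thermal state of temperature $T_0$, and let $T=\partial E/\partial S$ be the final temperature in the sense of Ref. [3]. The adiabatic value of $T$ for a cycle is $T_0$.

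Our main result is that **the following four statements are equivalent.**

**(a)** $V$ is a quadratic polynomial.

**(b)** Finitely many squeezing factors suffice. That is, there are fixed functions $\phi_1,\dots,\phi_r$ such that every cycle has
$$W_U(T_0)=\sum_{k=1}^r\mathscr S_k(U)\,\phi_k(T_0)\qquad\text{for all }T_0>0. \tag{3}$$

**(c)** For every $T_0>0$, all cycles give $T\ge T_0$.

**(d)** For at least one $T_0>0$, all cycles give $T\ge T_0$.

We review the invariant thermal state in Sec. II. In Sec. III, we treat all quadratic Hamiltonians and show that (a) implies (b) and (c). Clearly (c) implies (d). In Sec. IV, we show that each of (b) and (d) implies (a), and we determine the full range of $T$ for two families of potentials. We discuss the scope of the results in Sec. V.

## II. Review of the invariant thermal state

### A. The ELR invariant and the first law

For any evolution $U(t)$, the operator $I(t)=U(t)H(0)U^\dagger(t)$ is the ELR invariant with $I(0)=H(0)$. An initial thermal state evolves as

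$$\rho=Z^{-1}e^{-H(0)/T_0}\ \longrightarrow\ \rho_I(t)=Z^{-1}e^{-I(t)/T_0}. \tag{4}$$

Its entropy is constant in time and obeys $dS=\mathcal C\,dT_0/T_0$, where $\mathcal C>0$ is the initial heat capacity. With $E={\rm Tr}\,\rho_IH(t)$, the temperature in the first law is

$$T=\left(\frac{\partial E}{\partial S}\right)_{\rm protocol}=\frac{T_0}{\mathcal C}\frac{\partial E}{\partial T_0}. \tag{5}$$

For one harmonic oscillator with initial frequency $\omega_I$ and $\epsilon=\omega_I/T_0$, Kim and Lee found

$$E=\frac{\omega_{\rm eff}}2\coth\frac\epsilon2,\qquad \omega_{\rm eff}=\omega+\omega_I\mathscr S,\qquad T=\frac{\omega_{\rm eff}}{\epsilon}\ge\frac{\omega}{\omega_I}T_0 . \tag{6}$$

Fixing the protocol fixes $\omega_{\rm eff}$, so Eq. (5) agrees with their definition.

### B. The temperature after a cycle

Let $H\psi_n=E_n\psi_n$. The work in a cycle is

$$W_U={\rm Tr}\,\rho\,(U^\dagger HU-H). \tag{7}$$

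Write $\sigma=\partial\rho/\partial T_0=\sum_n\sigma_n|\psi_n\rangle\langle\psi_n|$. Then ${\rm Tr}\,\sigma=0$ and ${\rm Tr}\,\sigma H=\mathcal C$. Define the quadratic form

$$q(A)=\sum_n\sigma_n\langle A\psi_n|(H-E_n)|A\psi_n\rangle . \tag{8}$$

Since $(H-E_n)\psi_n=0$, we have

$$q(U)=q(U-1)=\frac{\partial W_U}{\partial T_0},\qquad T=T_0\left(1+\frac{q(U)}{\mathcal C}\right). \tag{9}$$

Thus $T<T_0$ means that a slightly hotter initial state absorbs less work. For symmetric $A$, expanding the commutators gives

$$q(A)=\tfrac12{\rm Tr}\,\sigma\,[A,[H,A]]. \tag{10}$$

## III. Squeezing factors for coupled harmonic oscillators

In this section, $H(t)$ may be any Hermitian polynomial of degree two in $x$ and $p$. We require its quadratic part to be positive definite at the initial and final times. Independent spring constants, uniform magnetic fields and forces are allowed, and the process need not be cyclic.

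By Williamson's theorem, $H(0)$ has modes $b_k$ with frequencies $\omega_{I,1}\le\dots\le\omega_{I,N}$. Likewise, $H(t)$ has modes $a_j$ with frequencies $\omega_1\le\dots\le\omega_N$. We drop additive constants in the Hamiltonians. The Heisenberg equations are linear, so

$$U^\dagger a_jU=\sum_k(\alpha_{jk}b_k+\beta_{jk}b_k^\dagger)+\gamma_j . \tag{11}$$

The commutation relations for this map and its inverse give

$$\alpha\alpha^\dagger-\beta\beta^\dagger=1,\qquad \alpha^\dagger\alpha-\beta^{\mathsf T}\beta^*=1 . \tag{12}$$

Put $\epsilon_k=\omega_{I,k}/T_0$ and $\nu_k=\frac12\coth(\epsilon_k/2)$. The thermal average of $U^\dagger H(t)U$ is

$$E=\sum_k\omega_{{\rm eff},k}\,\nu_k+E_c,\qquad \omega_{{\rm eff},k}=\sum_j\omega_j\left(|\alpha_{jk}|^2+|\beta_{jk}|^2\right), \tag{13}$$

where $E_c=\sum_j\omega_j|\gamma_j|^2$. We define the squeezing factors by $\omega_{{\rm eff},k}=\omega_k+\omega_{I,k}\mathscr S_k$. They and $E_c$ are independent of $T_0$. Varying Eq. (13) at fixed $H(0)$ gives the first law

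$$dE=\sum_k\nu_k\,d\omega_{{\rm eff},k}+dE_c+T\,dS,\qquad T=\frac{T_0}{\mathcal C}\sum_k\omega_{{\rm eff},k}\,\nu_k' , \tag{14}$$

where $\nu_k'=\partial\nu_k/\partial T_0=\epsilon_k/[4T_0\sinh^2(\epsilon_k/2)]$.

The adiabatic values $E_{\rm ad}$ and $T_{\rm ad}$ are defined by setting $\mathscr S_k=E_c=0$. They describe the quasi-static limit when the mode frequencies stay positive and do not cross.

An individual $\mathscr S_k$ can be negative, as when two modes are exchanged. We therefore examine partial sums. With $\omega_0=0$,

$$\sum_{k\le l}\omega_{I,k}\mathscr S_k=\sum_{m=1}^N(\omega_m-\omega_{m-1})\Big[\sum_{j\ge m,\ k\le l}\left(|\alpha_{jk}|^2+|\beta_{jk}|^2\right)-(l-m+1)_+\Big]. \tag{15}$$

Consider the vectors $z$ supported on $k\le l$ for which $(\alpha z)_j=0$ whenever $j<m$. They form a space of dimension at least $(l-m+1)_+$. Equation (12) gives $|\alpha z|\ge|z|$. Summing over an orthonormal basis of this space, we obtain

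$$\sum_{j\ge m,\ k\le l}|\alpha_{jk}|^2\ge(l-m+1)_+ .$$

Hence each bracket in Eq. (15) is at least $\sum_{j\ge m,k\le l}|\beta_{jk}|^2$. For $m=1$, Eq. (12) shows that it is exactly twice this sum. Therefore

$$\sum_{k\le l}\omega_{I,k}\mathscr S_k\ge\sum_{k\le l}\sum_j(\omega_j+\omega_1)|\beta_{jk}|^2 . \tag{16}$$

With zero on the right, this is the symplectic Schur inequality of Bhatia and Jain [15].

Both $\nu_k$ and $\nu_k'$ are positive and nonincreasing in $k$. Summation by parts now yields, for every protocol and every $T_0$,

$$\begin{aligned}
E-E_{\rm ad}&\ge E_c+\sum_{j,k}(\omega_j+\omega_1)|\beta_{jk}|^2\nu_k,\\
T-T_{\rm ad}&\ge\frac{T_0}{\mathcal C}\sum_{j,k}(\omega_j+\omega_1)|\beta_{jk}|^2\nu_k' .
\end{aligned} \tag{17}$$

For $N=1$, both are equalities and we recover Eq. (6). The weaker bound $E\ge E_{\rm ad}$ also follows from Ref. [13].

The ratio $(E-E_c)/E_{\rm ad}\ge1$ is an adiabaticity parameter for mode-coupling protocols, as sought in Ref. [11]. It reduces to the parameter of that work for their protocols in the classical limit $\nu_k\to T_0/\omega_{I,k}$.

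For a cycle, $T_{\rm ad}=T_0$. Equations (13) and (17) thus prove that (a) implies (b) and (c).

## IV. Thermodynamics of anharmonic oscillators undergoing cyclic changes

There is a simple reason to expect a converse. The population difference between the ground state and any excited state decreases with $T_0$. A weak pulse addressing only such a transition therefore does less work on a hotter state. This is not a proof, because infinitely many transitions may share one frequency. There are even nonquadratic potentials with exactly the harmonic spectrum [16].

We use an argument that needs no information about level spacings. It studies the linear span of all ELR invariants. The idea that one nonlinearity makes such an algebra large goes back to Lloyd and Braunstein [17]. Beauchard and Pozzoli [18] produced dilations by frequency control, and Duca and Nersesyan [19] produced phases $|\nabla f|^2$ from phases $f$. We adapt these constructions to small amplitudes and to a convergence that controls thermal energies.

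### A. Energy estimates

Suppose $V\ge c|x|^\gamma$ with $\gamma\ge2$. By Eq. (2), $\gamma=2$ is always allowed. The Feynman-Kac formula gives

$$e^{-\tau H}(x,x)\le(2\pi\tau)^{-N/2},\qquad e^{-\tau H}(x,x)\le C_\tau e^{-c_\tau|x|^{1+\gamma/2}}. \tag{18}$$

For the second bound, take $|x|\ge1$ and $\tau_0=\frac\tau2|x|^{1-\gamma/2}$. A Brownian bridge that stays within $|x|/2$ of $x$ until $\tau_0$ has weight at most $e^{-c\tau_0(|x|/2)^\gamma}$. The remaining paths have probability at most $Ce^{-c'|x|^2/\tau_0}$. Both terms have the stated form.

It follows that $Z<\infty$ and that the eigenfunctions have Gaussian decay. By elliptic regularity, they lie in the Schwartz space $\Phi$. Since $|\sigma_n|\le Ce^{-E_n/2T_0}$, the function $|\sigma(x,x)|$ also obeys the second bound in Eq. (18).

Comparison with arbitrarily large Dirichlet cubes gives $Z/T_0^{N/2}\to\infty$ at high temperature. The first bound then gives $\sup_x\rho(x,x)\to0$, so

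$${\rm Tr}\,\rho\,|x|^2\to\infty\qquad(T_0\to\infty). \tag{19}$$

Let $\mathcal D_m$ consist of the operators $\sum_{|\alpha|\le m}a_\alpha\partial^\alpha$ in which $a_\alpha$ and all its derivatives are $O(V^{(m-|\alpha|)/2})$. By Eq. (2) and the Leibniz rule, these classes are closed under adjoints and $H\in\mathcal D_2$. Also, $\mathcal D_{m+n}$ is the span of $\mathcal D_m\mathcal D_n$, and $[\mathcal D_m,\mathcal D_n]\subset\mathcal D_{m+n-1}$. We claim the equivalence of norms

$$\|\psi\|_m\equiv\sum_{|\alpha|\le m}\|V^{(m-|\alpha|)/2}\partial^\alpha\psi\|\ \asymp\ \|H^{m/2}\psi\|,\qquad\psi\in\Phi . \tag{20}$$

The right side is bounded by the left because $H^m\in\mathcal D_{2m}$. The converse is immediate for $m=0,1$. For $m\ge2$, $\|\psi\|_m^2$ is bounded by finitely many terms $\langle\psi|P^\dagger HP\psi\rangle$ with $P\in\mathcal D_{m-1}$. Writing $P^\dagger HP=P^\dagger PH+P^\dagger[H,P]$ gives

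$$\|\psi\|_m^2\le C\|\psi\|_m\left(\|H\psi\|_{m-2}+\|\psi\|_{m-1}\right),$$

and induction proves the claim.

Thus $\Phi=\bigcap_mD(H^m)$, and the norms (20) define its usual topology. The same holds for every potential obeying Eq. (2), including $V+Q_u$ with $\|u\|\le\delta$.

From now on, operators are continuous maps of $\Phi$ into itself. Limits and closures refer to uniform convergence on bounded subsets of $\Phi$. Products are separately continuous in this topology. By the Banach-Steinhaus theorem and the Montel property, a sequence converges as soon as it converges in $\Phi$ on each vector, and products of convergent sequences converge.

The functionals ${\rm Tr}\,\rho A$, ${\rm Tr}\,\rho A^\dagger HA$ and $q(A)$ are continuous. Indeed, $\|\psi_n\|_m$ grows as a power of $E_n$, whereas the thermal weights decay exponentially.

We need two rules for taking limits.

*Product rule.* Let $K_1,K_2$ be real multiples of Schrödinger operators whose potentials obey Eq. (2). Suppose $K_1+K_2=f(x)$ and $[H,K_i]\in\mathcal D_2$. Then

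$$\left(e^{-isK_1/n}e^{-isK_2/n}\right)^n\to e^{-isf}. \tag{21}$$

To see this, note that $[H^l,K_i]\in\mathcal D_{2l}$. Equation (20) and Gronwall's inequality give $\|H^le^{-itK_i}\psi\|\le e^{C_l|t|}\|H^l\psi\|$. All partial products are therefore uniformly bounded in these norms. The error in one step is $O(n^{-2})$ on bounded sets, and a telescoping sum gives Eq. (21).

*Perturbation rule.* Let unitary operators $Y_\varepsilon(s)$, $0\le s\le1$, solve $i\partial_sY_\varepsilon=\varepsilon R_\varepsilon(s)Y_\varepsilon$ with $Y_\varepsilon(0)=1$. Suppose the $R_\varepsilon(s)$ are equicontinuous on $\Phi$. Suppose also that for each $m$ there are $m'$ and $C$ with

$$\|Y_\varepsilon(s)^{\pm1}\psi\|_m\le C\varepsilon^{-m'}\|\psi\|_{m'} . \tag{22}$$

Then $Y_\varepsilon(1)\to1$ as $\varepsilon\to0$.

To see this, truncate the Dyson series for $Y_\varepsilon\psi$ at order $n$. The result is $\psi+O(\varepsilon)$, and it solves the equation up to $O(\varepsilon^{n+1})$ in every norm. By Duhamel's formula and Eq. (22), its error in $\|\cdot\|_m$ is $O(\varepsilon^{n+1-m''})$, where $m''$ does not depend on $n$. It suffices to take $n\ge m''$.

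### B. Operations generated by weak modulation

Let $\mathcal G$ be the closure of the set of cycle operators multiplied by arbitrary phases. It is closed under products. Let $\Gamma$ be the group of unitaries $U$ for which both $U$ and $U^{-1}$ lie in $\mathcal G$. We show that $\Gamma$ contains three kinds of operations.

First, it contains $e^{-it(H+Q_u)}$ for all real $t$ and $\|u\|\le\delta$. This is quantum recurrence [20]. Simultaneous Diophantine approximation gives times $\tau_j\to\infty$ with $e^{-i\tau_j\lambda}\to1$ for every eigenvalue $\lambda$ of $H+Q_u$. Dominated convergence in the norms (20) shows that evolution for the positive time $t+\tau_j$ tends to evolution for time $t$.

Second, $\Gamma$ contains every kick $e^{iQ_u}$, of any strength. This follows from Eq. (21) with $K_1=H+Q_u$, $K_2=-H$, small $u$ and arbitrary $s$.

Third, for every invertible real matrix $M$, it contains the unitary $D_M$ with

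$$D_M^\dagger xD_M=Mx,\qquad D_M^\dagger pD_M=(M^{\mathsf T})^{-1}p . \tag{23}$$

It is enough to treat symmetric $M$, since positive matrices and reflections generate all invertible matrices. Put $J_1=e^{iQ_{M-1}/\varepsilon}$ and $J_2=e^{iQ_{M^{-1}-1}/\varepsilon}$. The operator $J_2e^{-i\varepsilon p^2/2}J_1$ sends $(x,p)$ to $(Mx+\varepsilon p,M^{-1}p)$. Hence, up to a phase,

$$J_2e^{-i\varepsilon H}J_1=D_M\,e^{-i\varepsilon p\cdot M^{-1}p/2}\,Y_\varepsilon(1),\qquad Y_\varepsilon(s)=J_1^\dagger e^{is\varepsilon p^2/2}e^{-is\varepsilon H}J_1 . \tag{24}$$

Differentiation gives $R_\varepsilon(s)=V\big(x+s(M-1)x+s\varepsilon p\big)$. In an eigenbasis of $M$, each argument of $V$ has the form $r_i(x_i\cos\theta_i+p_i\sin\theta_i)$ with bounded $r_i$. Thus $R_\varepsilon(s)$ is multiplication by $V(r_1x_1,\dots,r_Nx_N)$, conjugated by harmonic evolutions. This family is equicontinuous.

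Equation (22) holds because each derivative of a kick costs one power of $1/\varepsilon$. The perturbation rule gives $D_M\in\mathcal G$. Applying it to $M^{-1}$ as well gives $D_M\in\Gamma$.

### C. The algebra of invariants

Let $\mathcal L$ be the closed real span of the operators $UHU^\dagger$ with $U\in\Gamma$. Its elements are symmetric, and it is invariant under conjugation by $\Gamma$.

If $B=UHU^\dagger$, then $e^{isB}\in\Gamma$. Differentiating $e^{isB}Ae^{-isB}$ shows that $i[B,A]\in\mathcal L$ for $A\in\mathcal L$. By linearity and continuity, this holds for all $B\in\mathcal L$. So $\mathcal L$ is a Lie algebra.

Dilations and kicks show that $\mathcal L$ contains

$$H_a=\frac{p^2}{2a^2}+V(ax),\qquad e^{iX}He^{-iX}+e^{-iX}He^{iX}-2H=2X, \tag{25}$$

where $X=|x|^2/2$. As $a\to0$, we have $H-a^2H_a=V(x)-a^2V(ax)\to V$. Conjugating by $D_M$, and approximating singular matrices by invertible ones, we find

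$$X,\quad p^2,\quad V(Mx)\ \in\mathcal L\qquad\text{for every real matrix }M. \tag{26}$$

For real functions $f,g\in\mathcal L$, we also have

$$[f,[H,g]]=\nabla f\cdot\nabla g\in\mathcal L,\qquad q(f)=\tfrac12{\rm Tr}\,\sigma|\nabla f|^2 . \tag{27}$$

Now suppose that all cycles give $T\ge T_0$ at a given $T_0$. By Eq. (9) and continuity, $q\ge0$ on $\Gamma$. Take a finite sum $A=\sum_jc_jB_j$ with $B_j=U_jHU_j^\dagger$, and set $U(s)=\prod_je^{-isc_jB_j}\in\Gamma$. Since $(U(s)-1)/s\to-iA$,

$$q(A)=\lim_{s\to0}\frac{q(U(s))}{s^2}\ge0 . \tag{28}$$

By continuity, statement (d) implies that $q\ge0$ on all of $\mathcal L$.

### D. Completeness generated by anharmonicity

Let $w$ be a real function on $(0,\infty)$ with $|w(y)|\le Ce^{-cy^2}$. We first establish two density statements in $L^2(|w|dy)$.

*Dilates.* Let $h$ be smooth on $[0,\infty)$, with $h$ and all its derivatives polynomially bounded. If $h$ is not a polynomial, the functions $h(ay)$, $a>0$, span a dense subspace.

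Indeed, let $\varphi$ be orthogonal to all of them and put $d\mu=\varphi|w|dy$. All moments of $|\mu|$ are finite. Differentiating $\int h(ay)d\mu=0$ at $a=0$ gives $h^{(j)}(0)\int y^jd\mu=0$ for every $j$.

Choose an integer $K\ge0$ with $|h|\le C(1+y)^K$. Let $h_K$ be $h$ minus its Taylor polynomial of degree $K$. Then $\int h_K(ay)d\mu=0$ as well. The function $h_K$ is $O(y^{K+1})$ at zero and $O(y^K)$ at infinity. For $K<{\rm Re}\,s<K+1$, Fubini's theorem gives

$$0=\int_0^\infty\frac{da}{a^{s+1}}\int h_K(ay)\,d\mu(y)=\left(\int_0^\infty\frac{h_K(b)}{b^{s+1}}\,db\right)\left(\int y^s\,d\mu\right).$$

Both factors are analytic in the strip. The first is not identically zero, because $h_K\ne0$ and the Mellin transform is injective. So the second vanishes, and $\mu=0$.

*Powers.* Suppose $\int e^{\kappa y^r}|w|dy<\infty$ for some $\kappa,r>0$. Then, for any $j\ge0$, the functions $y^jP(y^{2r})$ with $P$ a polynomial are dense.

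Indeed, transport the measure $y^{2j}|w|dy$ to a symmetric measure on the line by $\zeta=\pm y^r$. This measure has an exponential moment, so polynomials are dense in its $L^2$ space. Even polynomials are then dense among even functions, which is the assertion.

Now assume that $V$ is not quadratic. There is a vector $e$ for which $v(y)=V(ye)$ is not quadratic. Otherwise $V$ would equal its second-order Taylor polynomial on every line through the origin. Fix any coordinate $y=x_i$. By Eq. (26), $v(ay)\in\mathcal L$ for every real $a$. There are two cases.

*Case 1: $v$ is not a polynomial.* Its even or odd part $g$ is then not a polynomial. Neither is $g'$ on $[0,\infty)$, by smoothness and parity. Let $\mathcal N\subset\mathcal L$ be the span of the functions $g(ay)$. Their derivatives are dense by the statement on dilates.

*Case 2: $v$ is a polynomial.* Its degree $k$ is even and at least four. The limit of $a^{-k}v(ay)$ gives $y^k\in\mathcal L$. Equation (27) raises degrees, since $y^n,y^{n'}\in\mathcal L$ implies $y^{n+n'-2}\in\mathcal L$ for $n,n'\ge1$. To fill the gaps, we use Groenewold's correction to the Poisson bracket [21].

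Put $\mathsf dA=i[p^2/2,A]$, which preserves $\mathcal L$. The Weyl symbol of $\mathsf d^jf(y)$ is $p_i^jf^{(j)}$. The Moyal series for $i[\mathsf d^3f,f]$ terminates and gives the symbol $3p_i^2f'''f'-\frac14(f''')^2$. Hence, for $n\ge3$,

$$i[\mathsf d^3y^n,y^n]=\frac{3n^2(n-2)}{2(2n-3)}\,\mathsf d^2y^{2n-2}-\frac{n^2(n-1)^2(n-2)^2}{4}\,y^{2n-6}. \tag{29}$$

Thus $y^n\in\mathcal L$ also implies $y^{2n-6}\in\mathcal L$.

Consider the integers $l\ge1$ with $y^{4l+2}\in\mathcal L$. They include $k/2-1$, and they are closed under addition and under $l\mapsto2l-1$. Since $l$ and $2l-1$ are coprime, they include every integer from some $l_0$ onward. Let $\mathcal N$ be the span of the $y^{4l+2}$ with $l\ge l_0$. The derivatives are the functions $y^{4l_0+1}P(y^4)$, which are dense by the statement on powers with $r=2$.

In both cases, $\mathcal N$ is independent of $w$, and $f'^2$ is even for every $f\in\mathcal N$. Approximating the indicator of $\{w<0\}$ by such derivatives, we conclude that

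$$\int_0^\infty f'^2w\,dy\ge0\ \text{ for all }f\in\mathcal N\qquad\Longrightarrow\qquad w\ge0\ \text{ almost everywhere}. \tag{30}$$

### E. Failure of the temperature inequality

For $\eta=\rho$, $\sigma$, or a finite combination of thermal states, define $w_\eta$ by

$${\rm Tr}\,\eta F(x_i)=\int_0^\infty F\,w_\eta\,dy\qquad\text{for even }F.$$

By Eq. (18), $w_\eta$ has a Gaussian bound.

Suppose that (d) holds and that $V$ is not quadratic. Equations (27), (28) and (30) give $w_\sigma\ge0$. But $\int w_\sigma\,dy={\rm Tr}\,\sigma=0$, so $w_\sigma=0$. This holds for each coordinate, and therefore $q(X)=\frac12{\rm Tr}\,\sigma|x|^2=0$.

The bilinear form of $q$ on $\mathcal L$ is $q(A,B)=\frac12{\rm Tr}\,\sigma[B,[H,A]]$. It is symmetric by the Jacobi identity and $[\sigma,H]=0$. Since $q\ge0$ and $q(X)=0$, the Cauchy-Schwarz inequality gives $q(X,B)=0$ for every $B\in\mathcal L$. In particular,

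$$0=q(X,p^2)=-{\rm Tr}\,\sigma p^2,\qquad 0=q\big(X,V(ax)\big)=\frac a2\frac{d}{da}{\rm Tr}\,\sigma V(ax). \tag{31}$$

The second identity gives ${\rm Tr}\,\sigma V=V(0)\,{\rm Tr}\,\sigma=0$. Together they give $\mathcal C={\rm Tr}\,\sigma H=0$, which contradicts the positivity of the heat capacity.

This proves that (d) implies (a). **For every nonquadratic $V$ obeying Eq. (2), every $T_0>0$ and every $\delta>0$, some cycle has $T<T_0$.**

### F. Absence of a finite set of squeezing factors

Suppose that (b) holds and that $V$ is not quadratic. Let $\mathcal E$ be the span of the functions $\phi_k(T_0)$ and ${\rm Tr}\,\rho(T_0)H$. This space is finite dimensional, so it is closed under pointwise limits. By Eq. (7) and continuity, it contains the function $T_0\mapsto{\rm Tr}\,\rho(T_0)A$ for every $A\in\mathcal L$.

Choose finitely many temperatures $T_j$ whose evaluation maps form a basis of the dual of $\mathcal E$. For each $T_0$, there are then numbers $c_j$ such that

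$$\eta=\rho(T_0)-\sum_jc_j\,\rho(T_j)$$

satisfies ${\rm Tr}\,\eta A=0$ for all $A\in\mathcal L$. By Eq. (27), this includes $A=f'^2$ with $f\in\mathcal N$. Applying Eq. (30) to $\pm w_\eta$ gives $w_\eta=0$.

All the probability densities $w_{\rho(T_0)}$ therefore lie in one finite-dimensional space. On that space, the second moment is a bounded functional for the $L^1$ norm. So ${\rm Tr}\,\rho x_i^2$ is bounded in $T_0$ for every $i$, contrary to Eq. (19).

This proves that (b) implies (a), and completes the equivalence stated in Sec. I.

### G. The range of the temperature

The argument above gives no size for the violation. We now show that it is unbounded for nonquadratic potentials obeying Eq. (2) in either of two families:

1. $|\partial^\alpha V|\le C_\alpha(1+|x|)$ for all $|\alpha|\ge1$. An example is a harmonic trap with an optical lattice.
2. $V$ is a polynomial of degree $k$ with $V\ge c'|x|^{k-4}$ for some $c'>0$. This bound is automatic if $N=1$ or $k\le6$.

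Let $\mathcal F$ be the set of real smooth functions $f$, polynomially bounded with all their derivatives, such that $e^{isf}\in\Gamma$ for all real $s$. It is a vector space. By Eq. (23) and a limit, it is invariant under $f(x)\mapsto f(Mx)$ for every $M$. Since $e^{-isf}pe^{isf}=p+s\nabla f$ and $[\sigma,H]=0$, we have exactly

$$q(e^{isf})=\frac{s^2}{2}{\rm Tr}\,\sigma|\nabla f|^2 . \tag{32}$$

For the first family, $[H,a^2H_a]\in\mathcal D_2$. Equation (21) gives $V(x)-a^2V(ax)\in\mathcal F$, and the limit $a\to0$ gives $V\in\mathcal F$. The restriction $v$ of Sec. IV D grows at most quadratically, so Case 1 applies. Thus $\mathcal N\subset\mathcal F$.

For the second family, let $V_k$ be the part of $V$ of top degree. For $f\in\mathcal F$, consider

$$\varepsilon^kH_{1/\varepsilon}=V_k+\varepsilon R_\varepsilon,\qquad \varepsilon^2e^{-if/\varepsilon}He^{if/\varepsilon}=\tfrac12|\nabla f|^2+\varepsilon\tilde R_\varepsilon . \tag{33}$$

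Each has the form $K_\varepsilon=g(x)+O(\varepsilon)$, where $R_\varepsilon$ and $\tilde R_\varepsilon$ are equicontinuous families of differential operators. Each generates a subgroup of $\Gamma$.

For any real $\lambda$, apply the perturbation rule to $Y_\varepsilon(s)=e^{is\lambda g}e^{-is\lambda K_\varepsilon}$. Equation (22) holds because the dilations and the phases $e^{if/\varepsilon}$ cost only powers of $1/\varepsilon$, while evolution by $H$ preserves $\|H^l\psi\|$. We obtain $V_k\in\mathcal F$ and $|\nabla f|^2\in\mathcal F$.

It follows that $y^k\in\mathcal F$. Polarization and induction give $y^{2+j(k-2)}\in\mathcal F$ for all $j\ge1$. The derivatives span the functions $y^{k-1}P(y^{k-2})$. These are dense in $L^2(|w_\sigma|dy)$ by the statement on powers with $r=(k-2)/2$. The required exponential moment comes from Eq. (18) with $\gamma=\max(2,k-4)$.

Finally, ${\rm Tr}\,\rho|x|^2$ is analytic in $T_0>0$, and it is not constant by Eq. (19). Its derivative ${\rm Tr}\,\sigma|x|^2$ therefore has only isolated zeros. At any other $T_0$, some coordinate has $w_\sigma\ne0$. Since $w_\sigma$ integrates to zero, it takes both signs.

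By density, in either family we can choose $f\in\mathcal F$ to give Eq. (32) either sign. Letting $s$ grow shows that $q$ is unbounded above and below on $\Gamma$, and hence on cycles. Shrinking all the durations connects any cycle continuously to the identity, so every intermediate value is attained.

**For both families, and for all $T_0$ outside a discrete set, the temperatures reached by cycles fill the whole real line, however small $\delta$ is.** A value $T<0$ means that a slightly hotter initial state ends with less energy than a colder one under the same cycle.

## V. Summary and discussions

We have determined which potentials obeying Eq. (2) share the nonadiabatic thermodynamics found by Kim and Lee. For every quadratic Hamiltonian, the first law (14) holds with $N$ squeezing factors and one displacement energy. Its temperature obeys the bound (17), even when the modes mix.

For every other potential in the class, both features fail. No finite set of temperature-independent factors describes the work, and some cycle lowers $T$ at each initial temperature. Thus $W_U\ge0$ holds for all these systems, whereas $\partial W_U/\partial T_0\ge0$ for all cycles characterizes the harmonic ones. There is no conflict with the second law, because $T$ is the slope (5) along a family of nonequilibrium states.

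The results have some limits. The cycles are obtained by approximation and recurrence, and we give no bound on their duration. The harmonic description may therefore remain accurate for weak anharmonicity over moderate times. The full range of $T$ was established only for the two families in Sec. IV G. For $N\ge2$ we modulated the whole matrix $u$, and the classification under isotropic modulation alone remains open. Some regularity of $V$ is necessary, since singular inverse-square interactions are scale invariant and retain a single Husimi factor under modulation of the trap frequency [10].
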